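\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\text{\rm vir}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Differential algebraicity without convexity]
{Gromov--Witten potentials of movable hypersurfaces in rational fourfolds are differentially algebraic}
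\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that if a smooth threefold moves in a pencil on a rational fourfold, then its genus-zero Gromov--Witten potential, restricted to monodromy-invariant classes, satisfies algebraic differential equations. No convexity, positivity or toric presentation is assumed. The result applies to elliptic Calabi--Yau threefolds over arbitrary bases and to cyclic covers of ruled threefolds. The main step is to prove that differential algebraicity of big quantum cohomology is a birational invariant in dimension at most four.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth connected complex projective variety, and let $H(Y)$ be its even-degree cohomology with complex coefficients. For $t\in H(Y)$, write $t'$ for the part of $t$ of degree at least four, and $t\cdot d$ for the pairing of the degree-two part of $t$ with a curve class $d$. The genus-zero Gromov--Witten potential of $Y$ is the formal series:
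\[
F_Y(t)=\sum_{d\neq 0}\sum_{n\geq 0}\frac{1}{n!}\,\langle t',\ldots,t'\rangle^Y_{0,n,d}\;e^{t\cdot d}
\]
If $Y$ is a Calabi--Yau threefold then $F_Y=\sum_d N_d\,e^{t\cdot d}$, where $N_d$ is the virtual number of rational curves of degree $d$. In this case the WDVV equations put no condition on the $N_d$. Mirror symmetry predicts that they are nevertheless governed by a finite amount of data. In particular it predicts (see \S\ref{sec:quintic}) that $F=F_Y$ is \emph{differentially algebraic}:
\begin{equation*}
\tag{$\ast$}
\parbox{0.8\textwidth}{the partial derivatives of $F$, of all orders, generate a field of finite transcendence degree over $\CC$.}
\end{equation*}

The usual route to such a statement is the Quantum Lefschetz Hyperplane Principle. Suppose that $i:Y\to X$ is the smooth zero locus of a regular section of a vector bundle $E$ on a smooth projective variety $X$. Suppose also that $E$ is convex, so that $H^1(C,f^\star E)=0$ for every genus-zero stable map $f:C\to X$. Then the spaces $H^0(C,f^\star E)$ form a vector bundle $E_{0,n,d}$ on the moduli stack $X_{0,n,d}$ of stable maps, and by \cite{KKP}:
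\[
\tag{$\dagger$}
\sum_{\delta:\,i_\star\delta=d}\iota_\star[Y_{0,n,\delta}]^\vir=[X_{0,n,d}]^\vir\cap\be(E_{0,n,d})
\]
Here $\iota$ is the map of moduli stacks induced by $i$, and $\be$ is the Euler class.

Coates, Gholampour, Iritani, Jiang, Johnson and Manolache \cite{CGIJJM} showed that on an orbifold ($\dagger$) can fail even when $E$ is ample, and pointed out the need for methods that work without convexity. Several such methods now exist \cite{Guere,JSZ,Wang:mirror,Wang:revisited,Zhou}. They assume that $Y$ is given by polynomial equations in a GIT quotient of a vector space, or that $Y$ has a suitable specialization with a torus action, or that $E$ is a sum of semi-positive line bundles.

In this paper we prove ($\ast$) for threefolds under a hypothesis that is purely birational.

\begin{theorem}
\label{thm:main}
Let $\cY\to T$ be a smooth projective family of connected threefolds over a Zariski-open subset $T\subset\PP^1$. Let $Y$ be a fiber, and let $V\subset H(Y)$ be the subspace of monodromy-invariant classes. Suppose that the fourfold $\cY$ is rational or, more generally, is birational to $S\times\PP^2$ for some surface $S$. Then $F_Y|_V$ is differentially algebraic.
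\end{theorem}

\begin{corollary}
\label{cor:main}
The series $F_Y|_V$ is differentially algebraic in each of the following cases.
\begin{itemize}
\item[(a)] $Y$ is a smooth connected hypersurface in a smooth projective rational fourfold $X$, with $h^0(X,\cO(Y))\geq 2$, and $V$ is the image of $H(X)$.
\item[(b)] $Y$ is a smooth projective threefold with an automorphism $g$ of finite order such that $Y/\langle g\rangle$ is birational to $S\times\PP^1$ for some surface $S$, and $V=H(Y)^g$.
\end{itemize}
\end{corollary}

In (a) the line bundle $\cO(Y)$ may be negative on rational curves, and its base locus is unrestricted. In (b) the threefold $Y$ may be rigid. Theorem~\ref{thm:main} is deduced from the following result, which holds in all dimensions. Say that $X$ is differentially algebraic if $F_X$ is.

\begin{theorem}
\label{thm:birational}
Let $X$ be a smooth projective variety.
\begin{itemize}
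\item[(a)] The blow-up of $X$ along a smooth connected subvariety $Z$ of codimension at least two is differentially algebraic if and only if both $X$ and $Z$ are.
\item[(b)] The projectivization of a vector bundle on $X$ is differentially algebraic if and only if $X$ is.
\end{itemize}
\end{theorem}

The geometric input is the decomposition of quantum connections due to Iritani \cite{Iritani} and Iritani--Koto \cite{IK}. It involves a change of variables and a gauge transformation, both of which are infinite series. The new point is that all of their coefficients lie in a single finitely generated extension of the differential field that one starts with (\S\ref{sec:lemma}).

\begin{remark}
Here is what Theorem~\ref{thm:main} says about a Calabi--Yau threefold. Let $\omega\in V$ be an integral ample class, and put $f(x)=\sum_d N_d\,x^{\omega\cdot d}=\sum_k a_kx^k$ and $\theta=x\,\frac{d}{dx}$. Then:
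\[
P(f,\theta f,\ldots,\theta^m f)=0
\]
for some non-zero polynomial $P(y_0,\ldots,y_m)$. By a classical argument of Hurwitz, this equation and finitely many of the $a_k$ determine all the others. Indeed, take $P$ of least total degree. Then the operator $\sum_j \frac{\partial P}{\partial y_j}(f,\ldots,\theta^mf)\,\theta^j$ is non-zero; let $x^\nu\chi(\theta)$ be its term of lowest order in $x$. For $k>\nu$, the coefficient of $x^{k+\nu}$ in the equation expresses $\chi(k)\,a_k$ as a polynomial in $a_1,\ldots,a_{k-1}$.
\end{remark}

\section{The potential of the quintic 3-fold}
\label{sec:quintic}

That a mirror theorem implies ($\ast$) goes back to Lian--Yau \cite{Lian--Yau}. We recall the reason in the case of the quintic threefold $Y\subset\PP^4$, since it is the model for what follows. Define $I_0,I_1,I_2$ by:
\[
\sum_{d\geq0}x^{d+\epsilon}\,\frac{\prod_{k=1}^{5d}(5\epsilon+k)}{\prod_{k=1}^{d}(\epsilon+k)^5}
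=I_0+I_1\epsilon+I_2\epsilon^2+O(\epsilon^3)
\]
These functions satisfy a fourth-order linear differential equation over $\CC(x)$. The mirror theorem \cite{Givental,LLY} states that:
\begin{align*}
t&=\frac{I_1}{I_0} & \frac{dF_Y}{dt}&=5\,\frac{I_2}{I_0}-\frac52\,t^2
\end{align*}
The field generated by $x$ and the twelve functions $\theta^aI_j$, $0\leq a\leq3$, is stable under $\theta$. It is therefore stable under $\frac{d}{dt}=(\theta t)^{-1}\theta$. It contains $dF_Y/dt$, and so ($\ast$) holds.

In general we have no hypergeometric series to work with. Its place will be taken by a solution of a linear differential equation in the parameter $z$ of the quantum connection.

\section{Potentials}

Throughout, curve classes are taken modulo torsion, and invariants of classes that differ by torsion are added together.

Let $X$ be a smooth connected projective variety. Let $\cA_X$ be the ring of formal sums $\sum_d p_d(t)\,e^{t\cdot d}$, where $d$ runs over effective curve classes, including zero, and each $p_d$ is a polynomial on $H(X)$. There are only finitely many effective classes of bounded degree, so multiplication is well defined. Comparing terms of lowest degree shows that $\cA_X$ is an integral domain. Each $\alpha\in H(X)$ defines a derivation $\partial_\alpha$ of $\cA_X$. For dimensional reasons $F_X\in\cA_X$.

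Let $V\subset H(X)$ be a graded subspace that contains an ample class. Define $\cA_V$ in the same way, with $t\in V$, identifying two curve classes if they define the same linear function on $V$. Restriction gives a ring homomorphism $\cA_X\to\cA_V$ that commutes with $\partial_\alpha$ for $\alpha\in V$. This defines $F_X|_V$, and condition ($\ast$) for it is understood in the fraction field of $\cA_V$. A surjection of integral $\CC$-algebras cannot increase transcendence degree. Thus ($\ast$) persists on restriction to any smaller graded subspace that contains an ample class.

By the string and divisor equations:
\begin{equation}
\label{eq:third}
\partial_\alpha\partial_\beta\partial_\gamma F_X=\sum_{d\neq0}\sum_{n\geq0}\frac1{n!}\,\langle\alpha,\beta,\gamma,t',\ldots,t'\rangle^X_{0,n+3,d}\;e^{t\cdot d}
\end{equation}
The big quantum product $\bullet$ is defined by:
\[
\int_X(\alpha\bullet\beta)\cup\gamma=\int_X\alpha\cup\beta\cup\gamma+\partial_\alpha\partial_\beta\partial_\gamma F_X
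\]
Choose a homogeneous basis $\{\phi_b\}$ for $H(X)$, with dual coordinates $t^b$. The quantum connection consists of the operators:
\begin{align*}
&\frac{\partial}{\partial t^b}+\frac1z\,C_b & &z\frac{\partial}{\partial z}-\frac1z\,U+\mu
\end{align*}
where:
\begin{align*}
C_b&=\phi_b\bullet{} &
U&=\Big(c_1(TX)+\sum_b\big(1-\tfrac12\deg\phi_b\big)t^b\phi_b\Big)\bullet{}
\end{align*}
and $\mu(\phi_b)=\frac12(\deg\phi_b-\dim X)\phi_b$.

Let $\cB_X\subset\cA_X$ be the $\CC$-algebra generated by the $t^b$ and by all partial derivatives of $F_X$ of order at least three. Equivalently, it is generated by the $t^b$, the entries of the matrices $C_b$, and all derivatives of these entries. It is stable under differentiation and contains the entries of $U$. Put:
\[
\ord(X)=\trdeg_\CC\cB_X
\]
There are only finitely many coordinates $t^b$, and finitely many partial derivatives of order less than three. So $X$ is differentially algebraic if and only if $\ord(X)$ is finite.

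\section{A finiteness lemma}
\label{sec:lemma}

Let $\LL\supset\CC$ be a field equipped with $\CC$-linear derivations $\partial_1,\ldots,\partial_m$. Let $C_a$, $C'_a$, $U$, $U'$ be $N\times N$ matrices over $\LL$, and let $\mu$, $\mu'$ be $N\times N$ matrices over $\CC$. Suppose that:
\[
\Psi=\sum_{n\geq0}\Psi_nz^n\in GL_N\big(\LL[\![z]\!]\big)
\]
satisfies:
\begin{align}
\label{eq:base}
z\,\partial_a\Psi&=\Psi C_a-C'_a\Psi\\
\label{eq:z}
z^2\,\partial_z\Psi&=U'\Psi-\Psi U+z(\Psi\mu-\mu'\Psi)
\end{align}
These equations say that $\Psi$ intertwines two connections of the shape considered above. Note that $\Psi^{-1}$ satisfies the same equations with primed and unprimed matrices exchanged.

\begin{lemma}
\label{lem:finite}
Let $K'$ be a field with $\CC\subset K'\subset\LL$ that is stable under each $\partial_a$ and contains the entries of $U'$ and of each $C'_a$. Let $K$ be the field generated over $K'$ by the entries of all the matrices $\Psi_n$. Then $K$ is stable under each $\partial_a$, contains the entries of $U$ and of each $C_a$, and satisfies:
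\[
\trdeg_{K'}K\leq 2N^2
\]
\end{lemma}

\begin{proof}
The constant terms of \eqref{eq:base} and \eqref{eq:z} give:
\begin{align*}
C_a&=\Psi_0^{-1}C'_a\Psi_0 & U&=\Psi_0^{-1}U'\Psi_0
\end{align*}
so $C_a$ and $U$ have entries in $K$. The remaining terms of \eqref{eq:base} give:
\[
\partial_a\Psi_n=\Psi_{n+1}C_a-C'_a\Psi_{n+1}
\]
so $K$ is stable under $\partial_a$.

Each derivative brings in a new coefficient $\Psi_{n+1}$, and we must show that this process does not produce infinitely many independent functions. Let $k\subset K$ be the field generated over $K'$ by the $N^2$ entries of $U$. Let $W\subset\LL$ be the $k$-linear span of the entries of all the $\Psi_n$. Equation \eqref{eq:z} is a first-order linear system of rank $N^2$ over $k(\!(z)\!)$, and the field of constants of $\partial_z$ on $k(\!(z)\!)$ is $k$. So the solutions of \eqref{eq:z} with entries in $k[\![z]\!]$ form a $k$-vector space $\Sigma$ of dimension at most $N^2$.

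Let $\lambda:W\to k$ be $k$-linear. Applying $\lambda$ to each entry of each $\Psi_n$ gives a matrix $\lambda(\Psi)$ over $k[\![z]\!]$. It lies in $\Sigma$, because \eqref{eq:z} amounts to a set of $k$-linear relations among those entries. The entries span $W$, so the linear map $\lambda\mapsto\lambda(\Psi)$ from the dual of $W$ to $\Sigma$ is injective. Hence $\dim_kW\leq N^2$. The field $K$ is generated over $K'$ by the entries of $U$ and a basis for $W$, which proves the bound.
\end{proof}

\section{Blow-ups and projective bundles}

Let $X$ be a smooth connected projective variety and let $r\geq2$. We treat two situations together:
\begin{itemize}
\item $p:\tX\to X$ is the blow-up along a smooth connected subvariety $Z$ of codimension $r$, and $(X_1,\ldots,X_r)=(X,Z,\ldots,Z)$;
\item $p:\tX\to X$ is the projectivization of a vector bundle of rank $r$, and $(X_1,\ldots,X_r)=(X,\ldots,X)$.
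\end{itemize}
In the second case we twist the bundle by a line bundle so that its dual is globally generated. Let $i_j:X_j\to X$ be the identity or the inclusion. For a curve class $d$ on $\tX$, let $a(d)$ be the degree on $d$ of the relative $\cO(1)$; for a blow-up this is minus the intersection number with the exceptional divisor. The class $d$ is determined by $a(d)$ and $p_\star d$.

Let $Q$ be the Novikov variable of $X$. Let $t=(t^1,\ldots,t^N)$ be coordinates on $H(\tX)$, and note that $N=\sum_j\dim H(X_j)$. For a positive integer $\ell$, consider the integral domain:
\[
R=\CC(\!(q^{-1/\ell})\!)[\![Q]\!][\![t]\!]
\]
Define an injective ring homomorphism $\kappa:\cB_\tX\to R$ by:
\[
\kappa\Big(\sum_dp_d(t)\,e^{t\cdot d}\Big)=\sum_d p_d(t)\,q^{a(d)}Q^{p_\star d}e^{t\cdot d}
\]
This makes sense because, by the dimension constraint, in the image of a partial derivative of $F_\tX$ each monomial in $Q$ and $t$ occurs with at most one power of $q$.

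\begin{theorem}[Iritani {\cite[Theorems 1.1 and 5.18]{Iritani}}, Iritani--Koto {\cite[\S1.2 and \S5]{IK}}]
\label{thm:decomposition}
For a suitable $\ell$ there exist homomorphisms $a_j:H_2(X_j;\ZZ)\to\frac1\ell\ZZ$, elements $\tau_j\in H(X_j)\otimes R$, and an isomorphism of $R[\![z]\!]$-modules:
\[
\Psi:H(\tX)\otimes R[\![z]\!]\longrightarrow\bigoplus_{j=1}^rH(X_j)\otimes R[\![z]\!]
\]
with the following properties. The degree-two part of $\tau_j|_{Q=t=0}$ involves no positive powers of $q$, so that:
\[
\kappa_j\Big(\sum_dp_d\,e^{(\,\cdot\,)\cdot d}\Big)=\sum_dp_d(\tau_j)\,q^{a_j(d)}Q^{i_{j\star}d}e^{\tau_j\cdot d}
\]
defines a ring homomorphism $\kappa_j:\cA_{X_j}\to R$. The map $\Psi$ intertwines the quantum connection of $\tX$, with coefficients extended by $\kappa$, and the direct sum of the quantum connections of the $X_j$, pulled back along $\tau_j$ by means of $\kappa_j$. This holds both in the $t$-directions and in the $z$-direction.
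\end{theorem}

The cited theorems concern all of cohomology, regarded as a super vector space, and work over $\CC[z](\!(q^{-1/\ell})\!)[\![Q,t]\!]$. The form above is obtained by setting the odd variables to zero, taking the even part, identifying Novikov monomials that differ by torsion, and expanding in powers of $z$.

We now put this in the setting of \S\ref{sec:lemma}, with $\LL$ the fraction field of $R$. Let $\tC_b$ be the image under $\kappa$ of the matrix $\phi_b\bullet{}$ for $\tX$. Let $e_1,\ldots,e_N$ be the union of homogeneous bases for the spaces $H(X_j)$, and write:
\[
(\tau_1,\ldots,\tau_r)=\sum_au^ae_a
\qquad\qquad
J^a_b=\frac{\partial u^a}{\partial t^b}
\]
For $e_a\in H(X_j)$, let $D_a$ be the endomorphism of $\bigoplus_jH(X_j)\otimes R$ that equals $\kappa_j(e_a\bullet{})$ on the $j$th summand and zero on the others. Since $1$ is the unit for the quantum product, we have:
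\begin{align}
\label{eq:unit}
\tC_b(1)&=\phi_b & D_a(1,\ldots,1)&=e_a
\end{align}
Theorem~\ref{thm:decomposition} says that:
\begin{equation}
\label{eq:intertwine}
z\,\frac{\partial\Psi}{\partial t^b}=\Psi\,\tC_b-\Big(\sum_aJ^a_bD_a\Big)\Psi
\end{equation}
It also says that \eqref{eq:z} holds with $U=\kappa(U_\tX)$, $U'=\bigoplus_j\kappa_j(U_{X_j})$, $\mu=\mu_\tX$ and $\mu'=\bigoplus_j\mu_{X_j}$.

The matrix $J$ is invertible over $\LL$. For if $Jv=0$, then the constant term of \eqref{eq:intertwine} gives $\sum_bv^b\tC_b=0$, and so $v=0$ by \eqref{eq:unit}. We can therefore define derivations of $\LL$:
\[
\frac{\partial}{\partial u^a}=\sum_b(J^{-1})^b_a\,\frac{\partial}{\partial t^b}
\]
By the chain rule, for $f\in\cA_{X_j}$:
\begin{equation}
\label{eq:chain}
\frac{\partial}{\partial u^a}\,\kappa_j(f)=
\begin{cases}
\kappa_j(\partial_{e_a}f)&\text{if $e_a$ lies in the $j$th summand}\\
0&\text{otherwise}
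\end{cases}
\end{equation}

\begin{lemma}
\label{lem:injective}
Each homomorphism $\kappa_j$ is injective.
\end{lemma}

\begin{proof}
Measure degrees of curves in $X$ and in $X_j$ using a fixed ample class on $X$. Write $s$ for a point of $H(X_j)$. Let $f=\sum_dp_d(s)e^{s\cdot d}$ be non-zero, and let $d_1,\ldots,d_m$ be the classes of least degree with $p_d\neq0$.

For each $k>1$, choose $\xi\in H^2(X_j)$ with $\xi\cdot d_k\neq\xi\cdot d_1$. A high power of $\partial_\xi-\xi\cdot d_k$ kills $p_{d_k}e^{s\cdot d_k}$ and acts injectively on $\CC[s]\,e^{s\cdot d_1}$. Apply all of these operators to $f$. Then apply a monomial in the operators $\partial_{e_a}-e_a\cdot d_1$ that reduces the coefficient of $e^{s\cdot d_1}$ to a non-zero constant. After scaling, we obtain a differential operator $P$ with constant coefficients such that:
\[
Pf=e^{s\cdot d_1}+\text{terms of higher degree}
\]
The term of $\kappa_j(Pf)$ of lowest degree in $Q$ is a unit times $Q^{i_{j\star}d_1}$, so $\kappa_j(Pf)\neq0$. By \eqref{eq:chain} the kernel of $\kappa_j$ is stable under differentiation. Hence $\kappa_j(f)\neq0$.
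\end{proof}

Theorem~\ref{thm:birational} is an immediate consequence of the next result.

\begin{proposition}
We have:
\begin{align*}
\ord(\tX)&\leq\sum_{j=1}^r\ord(X_j)+2N^2+N\\
\ord(X_j)&\leq\ord(\tX)+2N^2+N\qquad\text{for each $j$}
\end{align*}
\end{proposition}

\begin{proof}
For the first inequality, let $K'\subset\LL$ be the field generated by the algebras $\kappa_j(\cB_{X_j})$. Its transcendence degree over $\CC$ is at most $\sum_j\ord(X_j)$. It contains the entries of $U'$ and of the $D_a$, and by \eqref{eq:chain} it is stable under the $\partial/\partial u^a$. Rewrite \eqref{eq:intertwine} as:
\[
z\,\frac{\partial\Psi}{\partial u^a}=\Psi B_a-D_a\Psi
\qquad\text{where}\qquad
B_a=\sum_b(J^{-1})^b_a\,\tC_b
\]
Lemma~\ref{lem:finite} gives a field $K$, of transcendence degree at most $2N^2$ over $K'$, that is stable under the $\partial/\partial u^a$ and contains the entries of each $B_a$. By \eqref{eq:unit} we have $B_a(1)=\sum_b(J^{-1})^b_a\phi_b$. So $K$ contains the entries of $J^{-1}$, and hence those of $J$. It follows that $K$ contains the entries of each $\tC_b$ and is stable under each $\partial/\partial t^b$. Thus $K(t^1,\ldots,t^N)$ contains $\kappa(\cB_\tX)$. Since $\kappa$ is injective, the first inequality follows.

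For the second, let $K'$ be the fraction field of $\kappa(\cB_\tX)$. It contains the entries of $U$ and of the $\tC_b$, and is stable under the $\partial/\partial t^b$. Apply Lemma~\ref{lem:finite} to $\Psi^{-1}$. We obtain a field $K$, of transcendence degree at most $2N^2$ over $K'$, that is stable under the $\partial/\partial t^b$ and contains the entries of each matrix $\sum_aJ^a_bD_a$. Applying these matrices to $(1,\ldots,1)$ shows that $K$ contains the entries of $J$. So $K$ contains the entries of each $D_a$ and is stable under each $\partial/\partial u^a$. By \eqref{eq:chain}, the field $K(u^1,\ldots,u^N)$ contains $\kappa_j(\cB_{X_j})$. Lemma~\ref{lem:injective} completes the proof.
\end{proof}

\begin{proposition}
\label{pro:fourfolds}
Every smooth projective variety of dimension at most two is differentially algebraic. For smooth projective varieties of dimension at most four, differential algebraicity is a birational invariant. In particular, every smooth projective fourfold birational to the product of a surface and $\PP^2$ is differentially algebraic.
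\end{proposition}

\begin{proof}
The virtual dimension of $X_{0,0,d}$ is $\dim X-3-K_X\cdot d$, and for $d\neq0$ the virtual class of $X_{0,n,d}$ is pulled back from $X_{0,0,d}$. So $F_X=0$ if $\dim X\leq2$ and $K_X$ is nef. This deals with points and with curves of positive genus. Theorem~\ref{thm:birational}(b) then deals with $\PP^1$, and with $C\times\PP^1$ for every curve $C$.

By weak factorization \cite{AKMW}, two birational smooth projective $n$-folds are connected by a chain of blow-ups and blow-downs of smooth projective varieties, with smooth connected centers of dimension at most $n-2$. By Theorem~\ref{thm:birational}(a), differential algebraicity is therefore a birational invariant in dimension $n$ once it is known for all varieties of dimension at most $n-2$.

Every surface is birational either to a smooth projective surface with nef canonical class or to some $C\times\PP^1$. So all surfaces are differentially algebraic, and birational invariance holds in dimension at most four. Finally, $S\times\PP^2$ is differentially algebraic for every smooth projective surface $S$, by Theorem~\ref{thm:birational}(b).
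\end{proof}

\section{Pencils}

A member of a pencil need not be cut out by a convex line bundle. It becomes so once the base locus has been resolved, and Proposition~\ref{pro:fourfolds} allows us to resolve the base locus without knowing anything about it.

\begin{proposition}
\label{pro:fiber}
Let $X$ be a differentially algebraic smooth projective variety, and let $\pi:X\to\PP^1$ be a surjective morphism. Let $i:Y\to X$ be the inclusion of a smooth connected fiber, and let $V=i^\star H(X)$. Then $F_Y|_V$ is differentially algebraic.
\end{proposition}

\begin{proof}
The line bundle $E=\pi^\star\cO(1)$ is globally generated, hence convex. Put $h=c_1(E)$. If $h\cdot d=0$ then stable maps of degree $d$ are contracted by $\pi$, so $E_{0,n+3,d}\cong\ev_3^\star E$. For such $d$, ($\dagger$) gives:
\[
\sum_{\delta:\,i_\star\delta=d}\langle i^\star\alpha,i^\star\beta,i^\star\gamma,i^\star t',\ldots,i^\star t'\rangle^Y_{0,n+3,\delta}
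=\langle\alpha,\beta,h\cup\gamma,t',\ldots,t'\rangle^X_{0,n+3,d}
\]
Every non-zero effective class $\delta$ on $Y$ has $i_\star\delta\neq0$ and $h\cdot i_\star\delta=0$.

Let $\rho:\cA_X\to\cA_X$ be the map that discards all terms with $h\cdot d>0$. Since $h$ is nef, $\rho$ is a ring homomorphism, and it commutes with differentiation. Pulling back along the surjection $i^\star:H(X)\to V$ identifies $\cA_V$ with a subring of $\cA_X$, compatibly with differentiation. By \eqref{eq:third}, the equality above becomes:
\[
\partial_\alpha\partial_\beta\partial_\gamma\big(F_Y|_V\big)=\rho\big(\partial_\alpha\partial_\beta\partial_{h\cup\gamma}F_X\big)
\]
So all partial derivatives of $F_Y|_V$ of order at least three lie in $\rho(\cB_X)$. This algebra has transcendence degree at most $\ord(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $\cY$ in $\PP^M\times T$, take its closure in $\PP^M\times\PP^1$, and resolve singularities. This gives a smooth projective fourfold $X$ and a morphism $\pi:X\to\PP^1$ with $\pi^{-1}(T)=\cY$. By Proposition~\ref{pro:fourfolds}, $X$ is differentially algebraic. By Deligne's global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Deligne}, the image of $H(X)$ in $H(Y)$ is the space $V$ of monodromy invariants. Now apply Proposition~\ref{pro:fiber}.
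\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Let $s_0$ be a section of $\cO(Y)$ that cuts out $Y$, and let $s_1$ be a linearly independent section. Then $s_1$ does not vanish identically on $Y$. The hypersurface $\{s_0+us_1=0\}\subset X\times\CC$ is flat and projective over the $u$-line, with fiber $Y$ at $u=0$. It therefore restricts to a smooth family $\cY$ with connected fibers over a Zariski neighborhood $T$ of $0$. The projection $\cY\to X$ is birational, with inverse given by $u=-s_0/s_1$. Classes restricted from $X$ are monodromy-invariant, so Theorem~\ref{thm:main} applies.

(b) Let $m$ be the order of $g$, and let $\zeta$ be a primitive $m$th root of unity. Let $\cY$ be the quotient of $Y\times\CC^\times$ by the free action generated by $(y,u)\mapsto(gy,\zeta u)$. The function $u^m$ makes $\cY$ a smooth projective family over $\CC^\times$ with fiber $Y$, and the monodromy group is generated by the action of $g$. By Kummer theory there is a non-zero rational function $w$ on $Y$ with $g^\star w=\zeta^{-1}w$. Then $\CC(\cY)=\CC(Y)^g(wu)$. So $\cY$ is birational to $Y/\langle g\rangle\times\PP^1$, and hence to $S\times\PP^2$. Theorem~\ref{thm:main} applies again.
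\end{proof}

\section{Non-convex examples}

\subsection*{Orbifold hypersurfaces}
Take a pencil of irreducible hypersurfaces in a four-dimensional weighted projective space, or in any other rational fourfold, however singular. Theorem~\ref{thm:main} applies to every simultaneous projective resolution of the members of the pencil over an open subset of $\PP^1$. The hypersurfaces need not be Cartier or quasi-smooth, and they need not be general in their complete linear system.

\subsection*{Elliptic threefolds}
Let $Y\to S$ be a smooth projective elliptic threefold with a section, over any surface $S$. Suppose that fiberwise inversion is an automorphism $g$ of $Y$; by equivariant resolution, this can always be arranged by changing the birational model. The $x$-coordinate of a Weierstrass equation shows that $Y/\langle g\rangle$ is birational to $S\times\PP^1$, so Corollary~\ref{cor:main}(b) applies.

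Classes that are not invariant under inversion can be reached using other pencils. Consider an equation:
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
whose coefficients $a_k\in\CC(S)[u]$ have degree at most one in $u$ and are not all independent of $u$. Solving for $u$ shows that the total space is birational to $S\times\PP^2$. So Theorem~\ref{thm:main} applies to every smooth projective model over $\CC(u)$, and $V$ contains the class of every divisor defined over $\CC(u)$.

\subsection*{Borcea--Voisin threefolds}
Let $S$ be a projective K3 surface with a non-symplectic involution $\sigma$, let $C\subset S$ be the fixed curve, and let $A$ be an elliptic curve. The Borcea--Voisin threefold $Y$ \cite{Borcea,Voisin} is the quotient by $(\sigma,-1)$ of the blow-up of $S\times A$ along $C\times A[2]$.

\begin{proposition}
The full potential $F_Y$ of every Borcea--Voisin threefold is differentially algebraic.
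\end{proposition}

\begin{proof}
The map $(\sigma,1)$ induces an involution $g$ of $Y$, and $Y/\langle g\rangle$ is birational to $S/\langle\sigma\rangle\times\PP^1$. The space $H^2(Y)$ is spanned by $H^2(S)^\sigma$, $H^2(A)$ and the classes of the exceptional divisors. All of these are fixed by $g$. By Poincar\'e duality $H(Y)^g=H(Y)$, so Corollary~\ref{cor:main}(b) gives the result.
\end{proof}

Convexity does fail here. The fixed locus of $g$ is a smooth divisor $\Delta$, and the double cover $Y$ is a hypersurface in the total space of a line bundle on $Y/\langle g\rangle$, with normal bundle $\cO_Y(2\Delta)$. Each rational component of $C$ gives a component $\PP^1\times\PP^1$ of $\Delta$. By adjunction, $\cO_Y(2\Delta)$ has degree $-4$ on both of its rulings.

\subsection*{Cyclic covers}
When the base locus of a pencil can be resolved explicitly, no restriction on dimension is needed.

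\begin{proposition}
Let $X$ be a smooth projective variety and let $L$ be a line bundle on $X$. Let $s$ be a section of $L^{\otimes m}$ with smooth non-empty zero divisor $B$, and let $Y=\{w^m=s\}$ be the associated cyclic cover. Let $V\subset H(Y)$ be the pullback of $H(X)$. If $X$ and the components of $B$ are differentially algebraic, then so is $F_Y|_V$.
\end{proposition}

\begin{proof}
The hypersurface $Y$ lies in the pencil spanned by $w^m$ and $sv^m$ on $\PP(L\oplus\cO)$, where $[w:v]$ are the fiber coordinates. The base locus is the copy $\{w=s=0\}$ of $B$, and the base ideal is locally $(w^m,s)$. Blowing up this copy of $B$ replaces the base ideal by $(w^{m-1},s/w)$. After $m$ such steps, each centered on a copy of $B$, the pencil becomes a morphism. Every center is a Cartier divisor on the strict transform of $Y$, so this morphism has $Y$ as a smooth fiber. Apply Theorem~\ref{thm:birational} and Proposition~\ref{pro:fiber}.
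\end{proof}

\section{Conclusion}

For threefolds, the finiteness property ($\ast$) predicted by mirror symmetry does not depend on convexity, or on having explicit equations. It is enough that the threefold be a level set of a rational function of four variables.

Several parts of the argument are due to others. Dubrovin \cite{Dubrovin} showed that semisimple Frobenius manifolds are governed by isomonodromy equations. Lemma~\ref{lem:finite} can be read as a relative form of this finiteness, in which the summands need not have rank one. Hinault--Yu--Zhang--Zhang \cite{HYZZ} and Iritani \cite{Iritani} showed that the decomposition theorem reconstructs the invariants of a blow-up order by order. The combination of that theorem with weak factorization and the classification of surfaces is due to Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY}, who used it to prove irrationality results. Recovering invariants of a non-convex hypersurface from the total space of a one-parameter family is the idea behind the work of Gu\'er\'e \cite{Guere}, who computes on the total space using a torus action.

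Theorem~\ref{thm:main} falls short of a mirror theorem. The equations that it provides are non-linear and are not given in closed form, and we have not shown that they come from a Picard--Fuchs system. It says nothing about classes that are moved by the monodromy. It concerns resolutions of orbifold hypersurfaces, and not their twisted sectors. We do not know whether every smooth projective variety is differentially algebraic. By Theorem~\ref{thm:birational}, a threefold for which ($\ast$) fails would give a rational variety for which it fails, namely the blow-up of $\PP^7$ along that threefold.

\begin{thebibliography}{99}

\bibitem{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk,
\emph{Torification and factorization of birational maps},
J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{Borcea}
C.~Borcea,
\emph{K3 surfaces with involution and mirror pairs of Calabi--Yau manifolds},
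in: Mirror Symmetry II, AMS/IP Stud. Adv. Math. \textbf{1} (1997), 717--743.

\bibitem{CGIJJM}
T.~Coates, A.~Gholampour, H.~Iritani, Y.~Jiang, P.~Johnson, C.~Manolache,
\emph{The Quantum Lefschetz Hyperplane Principle can fail for positive orbifold hypersurfaces},
arXiv:1202.2754.

\bibitem{Deligne}
P.~Deligne,
\emph{Th\'eorie de Hodge II},
Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Dubrovin}
B.~Dubrovin,
\emph{Geometry of 2D topological field theories},
Lecture Notes in Math. \textbf{1620} (1996), 120--348.

\bibitem{Givental}
A.~Givental,
\emph{Equivariant Gromov--Witten invariants},
Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem{Guere}
J.~Gu\'er\'e,
\emph{Hodge--Gromov--Witten theory},
arXiv:1908.11409.

\bibitem{HYZZ}
T.~Hinault, T.~Y.~Yu, C.~Zhang, S.~Zhang,
\emph{Decomposition and framing of F-bundles and applications to quantum cohomology},
arXiv:2411.02266.

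\bibitem{Iritani}
H.~Iritani,
\emph{Quantum cohomology of blowups},
arXiv:2307.13555.

\bibitem{IK}
H.~Iritani, Y.~Koto,
\emph{Quantum cohomology of projective bundles},
arXiv:2307.03696.

\bibitem{JSZ}
F.~Janda, N.~Sultani, Y.~Zhou,
\emph{Gromov--Witten invariants of non-convex complete intersections in weighted projective stacks},
arXiv:2409.06193.

\bibitem{KKPY}
L.~Katzarkov, M.~Kontsevich, T.~Pantev, T.~Y.~Yu,
\emph{Birational invariants from Hodge structures and quantum multiplication},
arXiv:2508.05105.

\bibitem{KKP}
B.~Kim, A.~Kresch, T.~Pantev,
\emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee},
J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem{LLY}
B.~Lian, K.~Liu, S.-T.~Yau,
\emph{Mirror principle I},
Asian J. Math. \textbf{1} (1997), 729--763.

\bibitem{Lian--Yau}
B.~Lian, S.-T.~Yau,
\emph{Arithmetic properties of mirror map and quantum coupling},
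Comm. Math. Phys. \textbf{176} (1996), 163--191.

\bibitem{Voisin}
C.~Voisin,
\emph{Miroirs et involutions sur les surfaces K3},
Ast\'erisque \textbf{218} (1993), 273--323.

\bibitem{Wang:mirror}
J.~Wang,
\emph{A mirror theorem for Gromov--Witten theory without convexity},
arXiv:1910.14440.

\bibitem{Wang:revisited}
J.~Wang,
\emph{Quantum Lefschetz theorem revisited},
preprint (2023).

\bibitem{Zhou}
Y.~Zhou,
\emph{Quasimap wall-crossing for GIT quotients},
Invent. Math. \textbf{227} (2022), 581--660.

\end{thebibliography}

\end{document}
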